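\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Q}{Question}

\title{A short construction of 3-spheres with large transversal ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Briggs, Dobbins and Lee used a computer search to obtain arbitrarily large PL 3-spheres in which at least $11/21$ of the vertices are needed to meet all facets. We give a short proof of this theorem with no computation and no case analysis. The proof allows $11/21$ to be replaced by any number less than $1$, which confirms the part of a conjecture of Dobbins and Lee that concerns spheres. We also shorten the proofs of the other two theorems of Briggs, Dobbins and Lee. In particular, we obtain their bound on the chromatic number of a simplicial sphere without the hard Lefschetz theorem.
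\end{abstract}

\section{Introduction}\label{section_intro}

Let $\HH$ be a hypergraph on $n$ vertices. A set of vertices is a \textit{transversal} if it meets every hyperedge, and it is \textit{independent} if it contains no hyperedge. We write $\tau(\HH)$ for the least size of a transversal, and call $\tau(\HH)/n$ the \textit{transversal ratio}. The \textit{chromatic number} $\chi(\HH)$ is the least number of independent sets that cover the vertices. For a simplicial complex or a simplicial polytope, these terms refer to the hypergraph of its facets.

The following question of Holmsen, recorded in \cite{BDL}, grew out of the work of Holmsen, Pach and Tverberg on point sets that surround the origin \cite{HPT}.

\begin{Q}\label{question_trans}
For fixed $d$, how close to $1$ can the transversal ratio of a large simplicial $d$-sphere be?
\end{Q}

The ratio is at most $1/2$ for 2-spheres, and it tends to $1/2$ for cyclic 4-polytopes. Briggs, Dobbins and Lee \cite[Theorem 1.2]{BDL} showed that there are arbitrarily large PL 3-spheres with ratio at least $11/21$. Their proof rests on a sphere with 21 vertices which was found and checked by computer. Novik and Zheng \cite{NZ} later reached $4/7$ by local retriangulations of the boundary of a cyclic polytope. Dobbins and Lee \cite{DL} used the density Hales--Jewett theorem to show that the ratio can approach $1$ when $d\geq 4$, even for polytopes. They conjectured the same for 3-spheres and for 4-polytopes \cite[Conjecture 1.4]{DL}.

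Our main purpose is to give a simple proof of the $11/21$ theorem. The proof yields more.

\begin{thm}\label{thm_trans}
For every $\varepsilon>0$, there are arbitrarily large PL 3-spheres with transversal ratio greater than $1-\varepsilon$. In particular, there are arbitrarily large PL 3-spheres with transversal ratio at least $11/21$.
\end{thm}

The closest earlier argument is due to Lee and Nevo \cite{LN}. They placed an arbitrary linear 4-uniform hypergraph among the facets of a 3-sphere, and deduced that 3-spheres have unbounded chromatic number. As noted in \cite{DL}, this says nothing about the transversal ratio, because there is no control on the number of extra vertices. We keep the idea of starting from a linear hypergraph, but we insert $N$ disjoint copies of it at once, and the copies share their extra vertices. Five extra vertices per hyperedge are enough, however large $N$ is. To do this we retriangulate balls in a join of two cycles. Nevo, Santos and Wilson \cite{NSW} retriangulated balls in a join of two paths for a different purpose, namely counting spheres.

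\medskip

The other two theorems in the introduction of \cite{BDL} also have short proofs, which we include. They play no role in the proof of Theorem \ref{thm_trans}.

\begin{thm}[{\cite[Theorems 1.3 and 6.7]{BDL}}]\label{thm_chi}
Fix $d\geq 1$. Every simplicial $d$-sphere on $n$ vertices, and so every simplicial $(d+1)$-polytope on $n$ vertices, has chromatic number $O(n^{(\lceil d/2\rceil-1)/d})$.
\end{thm}

For spheres, the proof in \cite{BDL} depends on the hard Lefschetz theorem for face rings. We need only the classical fact that these rings are Gorenstein.

\begin{thm}[{\cite[Theorem 1.1]{BDL}}]\label{thm_exact}
For each $d\geq 2$, infinitely many simplicial $(d+1)$-polytopes have transversal ratio equal to $2/(d+2)$.
\end{thm}

Section \ref{section_prelim} collects notation and standard facts. Theorem \ref{thm_trans} is proved in Section \ref{section_spheres}, Theorem \ref{thm_chi} in Section \ref{section_chi}, and Theorem \ref{thm_exact} in Section \ref{section_exact}. Section \ref{section_final} discusses what remains open.

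\section{Preliminaries}\label{section_prelim}

We write $[n]=\{1,\dots,n\}$. A hypergraph is \textit{linear} if any two hyperedges have at most one vertex in common. The \textit{join} of simplicial complexes $\sK$ and $\sK'$ on disjoint vertex sets is $\sK*\sK'=\{f\cup f': f\in\sK,\ f'\in\sK'\}$. The join of two cycles is a PL 3-sphere.

The boundary $\partial\sB$ of a PL 3-ball $\sB$ is generated by the triangles that lie in exactly one tetrahedron. An edge of $\sB$ outside $\partial\sB$ has a cycle as its link, so it lies in at least three tetrahedra. We use four more textbook facts; see \cite{RS} for background.

\begin{itemize}
\item[(P1)] The cone over a simplicial 2-sphere is a PL 3-ball.
\item[(P2)] If the intersection of two PL 3-balls is a disk in the boundary of each, then their union is a PL 3-ball.
\item[(P3)] A PL homeomorphism between the boundaries of two PL balls extends to a PL homeomorphism between the balls.
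\item[(P4)] Four internally disjoint paths between two vertices of a simplicial 2-sphere cut it into four disks. The paths have a cyclic order in which the boundaries of the disks are the unions of two consecutive paths.
\end{itemize}

\section{Constructions of 3-spheres with transversal ratios close to 1}\label{section_spheres}

Theorem \ref{thm_trans} follows from two statements. The first is the construction.

\begin{thm}\label{thm_copies}
Let $\HH$ be a linear 4-uniform hypergraph on $[t]$ with $m\geq 3$ hyperedges, and let $N\geq 3$. There is a PL 3-sphere on $tN+5m$ vertices that has $e\times\{i\}$ as a facet for every $e\in\HH$ and every $i\in[N]$.
\end{thm}

The second is classical and goes back to Erd\H{o}s and Hajnal \cite{EH}. We prove it below for completeness.

\begin{lemma}\label{lemma_linear}
For every integer $k\geq 2$, there is a linear 4-uniform hypergraph with transversal ratio greater than $1-1/k$.
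\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_trans}]
Take $\HH$ from Lemma \ref{lemma_linear} with $k\geq 1/\varepsilon$, and say it has $t$ vertices and $m$ hyperedges. Note that $m\geq\tau(\HH)>t/2\geq 2$. The sphere of Theorem \ref{thm_copies} has $N$ vertex-disjoint copies of $\HH$ among its facets. So its transversal ratio is at least
\[
\frac{N\tau(\HH)}{tN+5m},
\]
which tends to $\tau(\HH)/t>1-\varepsilon$ as $N\to\infty$.
\end{proof}

\subsection{The linear hypergraph}

\begin{proof}[Proof of Lemma \ref{lemma_linear}]
Let $\delta=1/(2k^4)$ and $t=ks$, where $s$ is large. Starting with no hyperedges on $[t]$, we add hyperedges one at a time until the family $\II$ of independent $s$-sets is empty.

Call a 4-set \textit{admissible} if it has at most one vertex in common with each hyperedge chosen so far. As long as there are at most $t/\delta$ hyperedges, at most $(6t/\delta)\binom t2\leq 6k^4t^3$ of the 4-sets are not admissible. Since $\binom s4/\binom t4\to 2\delta$ as $s\to\infty$, we may assume that
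\begin{equation}\label{eqn_admissible}
\binom s4-6k^4t^3\geq\delta\binom t4 .
\end{equation}
Thus every member of $\II$ contains at least $\delta\binom t4$ admissible sets. By averaging, some admissible set lies in at least $\delta|\II|$ members of $\II$, and we add it as a hyperedge.

Each step preserves linearity and multiplies $|\II|$ by at most $1-\delta$. Since $2^t(1-\delta)^{t/\delta}\leq(2/e)^t<1$, the family $\II$ is empty after at most $t/\delta$ steps. Every transversal then has more than $t-s$ vertices.
\end{proof}

\subsection{A ball with four paths on its boundary}

The next ball will hold all $N$ copies of a single hyperedge. On a path from $a$ to $b$, we say that the $i$th inner vertex has \textit{level} $i$.

\begin{lemma}\label{lemma_ball}
For every $N\geq 1$, there are a PL 3-ball $\sS$ and four internally disjoint paths in $\partial\sS$ from a vertex $a$ to a vertex $b$, each with $N$ inner vertices, which cover the vertices of $\sS$ and satisfy the following.
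\begin{itemize}
\item[(i)] For each $i\in[N]$, the four vertices of level $i$ form a facet.
\item[(ii)] Every edge of $\sS$ that is not on the paths joins inner vertices of two different paths, and their levels differ by at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sS$ be the complex on $\{0,1,\dots,4N+1\}$ with facets
\begin{align*}
f_j&=\{j,j+1,j+2,j+3\} &&(0\leq j\leq 4N-2),\\
g_j&=\{j,j+1,j+3,j+4\} &&(0\leq j\leq 4N-3).
\end{align*}
Build it in the order $f_0,f_1,\dots$ and then $g_0,g_1,\dots$. For $j\geq1$, the vertex $j+3$ of $f_j$ is new, so $f_j$ is attached along the triangle $\{j,j+1,j+2\}\subseteq f_{j-1}$. The edge $\{j,j+4\}$ of $g_j$ is new, so $g_j$ is attached along the two triangles $\{j,j+1,j+3\}\subseteq f_j$ and $\{j+1,j+3,j+4\}\subseteq f_{j+1}$. None of these triangles lies in a third facet, so each attachment is along a disk in the current boundary. By (P2), $\sS$ is a PL 3-ball.

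Put $a=0$ and $b=4N+1$. The four paths are
\[
a,\ r,\ r+4,\ \dots,\ r+4(N-1),\ b\qquad(r=1,2,3,4).
\]
An edge $\{j,j+4\}$ lies in only one facet, and each of $a$ and $b$ lies in only two. Hence all edges of the paths lie in $\partial\sS$. The vertices of level $i$ form $f_{4i-3}$, which gives (i). Adjacent vertices of $\sS$ differ by at most $4$. The edges of difference $4$ and the edges at $a$ or $b$ are all on the paths, and this gives (ii).
\end{proof}

\subsection{Assembling the sphere}

\begin{proof}[Proof of Theorem \ref{thm_copies}]
Let $e_1,\dots,e_m$ be the hyperedges of $\HH$. Let $\sC$ be the cycle that visits $[t]\times[N]$ in lexicographic order, and let $\sJ$ be the join of $\sC$ with a cycle $a_1,\dots,a_m$, where $a_{m+1}=a_1$. The PL 3-sphere $\sJ$ is the union of $m$ bipyramids $\sW_j$, where $\sW_j$ is the join of $\sC$ with the edge $a_ja_{j+1}$. We will replace each $\sW_j$ by a ball $\sB_j$ which has the same boundary and contains the facets $e_j\times\{i\}$.

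\medskip
\noindent\textit{Step 1: inserting the copies of $e_j$.}
The 2-sphere $\partial\sW_j$ contains the four paths
\[
a_j,\ (u,1),\ (u,2),\ \dots,\ (u,N),\ a_{j+1}\qquad(u\in e_j).
\]
Name them $P_1,\dots,P_4$ in their cyclic order, and let $\Theta$ be their union. Take a copy $\sS_j$ of the ball in Lemma \ref{lemma_ball}. Identify its four paths, taken in their cyclic order on $\partial\sS_j$, with $P_1,\dots,P_4$, level by level. By (i), each $e_j\times\{i\}$ is a facet of $\sS_j$.

Call an edge of $\sS_j$ outside $\Theta$ a \textit{rung}. By (ii), a rung joins $(u,i)$ to $(u',i')$, where $u,u'\in e_j$ are distinct and $|i-i'|\leq 1$. It is not an edge of $\sJ$, because an edge of $\sC$ with $u\neq u'$ has $|i-i'|=N-1\geq2$. The graph $\Theta$ has no triangles, so every face of $\sS_j$ outside $\Theta$ contains a rung. Therefore $\sS_j\cap\partial\sW_j=\Theta$.

\medskip
\noindent\textit{Step 2: filling four gaps.}
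By (P4), $\Theta$ cuts $\partial\sS_j$ into disks $\sD_1,\dots,\sD_4$ and cuts $\partial\sW_j$ into disks $\sD'_1,\dots,\sD'_4$, where both $\sD_r$ and $\sD'_r$ have boundary $P_r\cup P_{r+1}$, with indices modulo $4$. By Step 1, $\sD_r$ and $\sD'_r$ meet only in this boundary, so their union is a simplicial 2-sphere. Cone it from a new vertex $p_r$, using different new vertices for different $j$, and put
\[
\sB_j=\sS_j\cup\bigcup_{r=1}^4 p_r*(\sD_r\cup\sD'_r);
\]
see Figure \ref{fig_section}. The $r$th cone meets the union of $\sS_j$ and the earlier cones exactly in $\sD_r$, which is in the boundary of both. By (P1) and (P2), $\sB_j$ is a PL 3-ball. The triangles that lie in only one of its tetrahedra are those of the disks $\sD'_r$, so $\partial\sB_j=\partial\sW_j$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\draw (0,0) circle (1.3);
\filldraw[fill=gray!25] (45:1.3)--(135:1.3)--(225:1.3)--(315:1.3)--cycle;
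\foreach \idx/\ang in {1/45,2/135,3/225,4/315}{
  \fill (\ang:1.3) circle (1.5pt);
  \node at (\ang:1.58) {$P_{\idx}$};}
\foreach \idx/\ang in {1/90,2/180,3/270,4/0}{
  \node at (\ang:1.11) {$p_{\idx}$};}
\node at (0,0) {$\sS_j$};
\end{tikzpicture}
\caption{A schematic cross-section of $\sB_j$, transverse to the four paths. The circle represents $\partial\sW_j$, and the white regions represent the four cones.}
\label{fig_section}
\end{figure}

\medskip
\noindent\textit{Step 3: gluing.}
Every face of $\sB_j$ outside $\partial\sW_j$ contains a rung of $\sS_j$ or one of the four new vertices, so it is not in $\sJ$. It is not in any other $\sB_{j'}$ either: the two ends of a rung determine two vertices of $e_j$, and these lie in no other hyperedge because $\HH$ is linear. Thus the balls $\sB_j$, like the balls $\sW_j$, meet one another only in their boundaries. By (P3), the identity on $\partial\sW_j$ extends to a PL homeomorphism from $\sW_j$ to $\sB_j$. Together these maps form a PL homeomorphism from $\sJ$ to $\sK=\sB_1\cup\dots\cup\sB_m$.

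So $\sK$ is a PL 3-sphere. It has $tN+m+4m$ vertices and all the required facets.
\end{proof}

\section{An upper bound on the chromatic number}\label{section_chi}

Let $\sK$ be a simplicial $d$-sphere with vertex set $V$ and facet set $\FF$, and put $k=\lceil d/2\rceil$. As in \cite{BDL}, we deduce Theorem \ref{thm_chi} from a bound on the number of facets inside a set of vertices.

\begin{lemma}\label{lemma_count}
A set $W\subseteq V$ of size $w$ contains at most $2\binom{w+k}{k}$ facets.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_chi}]
For $d\leq2$ the graph of $\sK$ is planar, so six colors suffice. Let $d\geq3$, so that $k\geq2$. By Lemma \ref{lemma_count}, any $w$ vertices contain at most $cw^k$ facets, where $c$ depends only on $d$.

We color in rounds. If $w\geq 1$ vertices are still uncolored, color them independently and uniformly with $q=\lceil(2cw^{k-1})^{1/d}\rceil$ new colors. The expected number of monochromatic facets is at most $cw^kq^{-d}\leq w/2$. Fix an outcome with at most $w/2$ of them, and erase the color of one vertex in each. Now no facet is monochromatic, and at most $w/2$ vertices are uncolored. The total number of colors is
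\[
O\Big(\sum_{i\geq0}(n/2^i)^{(k-1)/d}\Big)=O\big(n^{(k-1)/d}\big).\qedhere
\]
\end{proof}

For a polytope, the estimate $O(w^k)$ already follows from McMullen's upper bound theorem \cite{McM}, since each facet contained in $W$ is a face of the convex hull of $W$. For a general sphere we use its face ring $R$, which is the quotient of $\RR[x_v:v\in V]$ by the monomials whose supports are not faces. Let $\theta_1,\dots,\theta_{d+1}$ be generic linear forms, and let $A=R/(\theta_1,\dots,\theta_{d+1})$. The theorem of Reisner, Hochster and Stanley that $R$ is Gorenstein \cite[Chapter II]{Stanley} gives the following.

\begin{itemize}
\item[(G)] We have $A=A_0\oplus\dots\oplus A_{d+1}$, $\dim A=|\FF|$ and $\dim A_{d+1}=1$, and the multiplication $A_i\times A_{d+1-i}\to A_{d+1}$ is a perfect pairing for each $i$.
\end{itemize}

The first half of the next proof is the Cayley--Bacharach property of a Gorenstein set of points; compare \cite{DGO}.

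\begin{proof}[Proof of Lemma \ref{lemma_count}]
Choose a generic $y\in\RR^{d+1}$. For each facet $f$, there is a unique point $z_f\in\RR^V$ that vanishes outside $f$ and satisfies $\theta_j(z_f)=y_j$ for all $j$. Its coordinates in $f$ are nonzero. Evaluation at these points maps $R$ to the algebra $E$ of real functions on $\FF$. This map is onto, since $\prod_{v\in f}x_v$ goes to a nonzero multiple of the indicator function of $f$.

Let $E_i$ be the image of the polynomials of degree at most $i$, with $E_{-1}=0$. Each $\theta_j$ goes to a constant, so we obtain a surjection of graded algebras $A\to\bigoplus_iE_i/E_{i-1}$. Both sides have dimension $|\FF|$, so it is an isomorphism. By (G), there is a linear functional $\lambda$ on $E=E_{d+1}$ with kernel $E_d$, and for each $g\in E_i\setminus E_{i-1}$ there is $h\in E_{d+1-i}$ with $\lambda(gh)\neq0$. Consequently,
\begin{equation}\label{eqn_dual}
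\text{if $\lambda(gh)=0$ for all $h\in E_k$, then $g\in E_{d-k}\subseteq E_k$.}
\end{equation}

Let $X$ be the set of facets contained in $W$, and let $U=\{h\mathbf{1}_X:h\in E_k\}$. The variables $x_v$ with $v\notin W$ vanish on $X$, so $\dim U\leq\binom{w+k}{k}$. The functions $g$ supported on $X$ with $\lambda(gh)=0$ for all $h\in U$ form a space of dimension at least $|X|-\dim U$. Such a $g$ satisfies $g=g\mathbf{1}_X$, so it meets the hypothesis of \eqref{eqn_dual}. It therefore lies in $E_k$, and hence in $U$. We conclude that $|X|-\dim U\leq\dim U$.
\end{proof}

\section{Polytopes with transversal ratio \texorpdfstring{$\frac{2}{d+2}$}{2/(d+2)}}\label{section_exact}

The polytopes and the upper bound below are those of \cite[Section 4]{BDL}. For the lower bound we replace the induction in that paper by a direct count.

\begin{proof}[Proof of Theorem \ref{thm_exact}]
Take the boundaries of $\ell$ disjoint $(d+1)$-simplices, with vertex sets $V_1,\dots,V_\ell$. Choose two distinct facets $f_i,g_i$ of the $i$th one. For each $i<\ell$, add the boundary of a $(d+1)$-dimensional cross polytope in which $g_i$ and $f_{i+1}$ are opposite facets, and delete these two facets. The result $\sX$ has $\ell(d+2)$ vertices. It is the boundary of a simplicial polytope, because a connected sum of two simplicial polytopes along a facet is again a simplicial polytope \cite[Lemma 3.2.4]{RG}. We show that $\tau(\sX)=2\ell$.

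Label each $V_i$ bijectively by $[d+2]$, so that every vertex of $f_{i+1}$ has the label of its antipode in $g_i$. Each facet then carries $d+1$ different labels, so the $2\ell$ vertices labeled $1$ or $2$ form a transversal.

Conversely, let $T$ be a transversal. It meets every $V_i$, since some facet inside $V_i$ was not deleted. Suppose that $T\cap V_i=\{v\}$. Then $V_i\setminus\{v\}$ is a deleted facet. Replacing any one of its vertices by the antipode in the cross polytope attached there gives a facet of $\sX$, which $T$ can meet only in that antipode. So $T$ contains the whole opposite facet, which lies in $V_{i-1}$ or $V_{i+1}$. Let $V_i$ borrow one vertex of $T$ from that neighbor. A set $V_j$ that lends once has at least $d+1\geq3$ vertices in $T$. If it lends twice, then $T$ contains $f_j\cup g_j$, which has $d+2\geq4$ vertices. After the borrowing, each of the $\ell$ sets holds at least two vertices of $T$, so $|T|\geq2\ell$.
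\end{proof}

\section{Final remarks}\label{section_final}

Theorem \ref{thm_trans} and the results of \cite{DL} together answer Question \ref{question_trans} for all $d\geq3$: the ratio can be arbitrarily close to $1$. We make no claim that our spheres are polytopal, so the conjecture of Dobbins and Lee for 4-polytopes is not settled here.

Our spheres are much larger than the 21-vertex example of \cite{BDL}, but their size is polynomial in $1/\varepsilon$. Inequality \eqref{eqn_admissible} holds for $s=576k^7$, and Lemma \ref{lemma_linear} then gives $t=576k^8$ and $m\leq2k^4t$. With $N=k^5$, the sphere of Theorem \ref{thm_copies} has $n=O(k^{13})$ vertices, and its independent sets have size at most $tN/k+5m\leq 11n/k$. So for infinitely many $n$ there are 3-spheres with transversal ratio $1-O(n^{-1/13})$ and chromatic number $\Omega(n^{1/13})$. Theorem \ref{thm_chi} shows that the exponent $1/13$ cannot be raised above $1/3$.

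\begin{Q}
Are there simplicial 3-spheres on $n$ vertices with chromatic number $n^{1/3-o(1)}$?
\end{Q}

\end{document}
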